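# The Stein–Weiss inequality with angular integrability: exact range, sharp constants and symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ancona and Lucà gave sufficient conditions for the Stein–Weiss inequality in mixed radial–angular norms. We give necessary and sufficient conditions for all exponents in $[1,\infty]$, and also for angular Lorentz norms. We then study the best constant. For radial exponent 2, and two families of weights, we find the exact threshold up to which it equals the explicit radial constant. For general radial exponents we find the optimal symmetry condition that is uniform in those exponents and in the weights. As an application we obtain the optimal form of the Hoffmann-Ostenhof–Laptev Hardy inequality for every order $0<s<n/2$.

## 1. Introduction

Let $n\ge2$ and $d=n-1$. Let $\mathbb S$ be the unit sphere of $\mathbb R^n$ and $|\mathbb S|$ its area. All integrals and norms on $\mathbb S$ use the **probability** measure. Put
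$$
\|\phi\|_{L^pL^P}=\Big(|\mathbb S|\int_0^\infty\|\phi(t\,\cdot)\|_{L^P(\mathbb S)}^p\,t^{n-1}dt\Big)^{1/p},\qquad
T_\gamma\phi(x)=\int_{\mathbb R^n}\frac{\phi(y)\,dy}{|x-y|^\gamma},
$$
with the usual change for $p=\infty$. We study the inequality
$$
\big\||x|^{-\beta}T_\gamma\phi\big\|_{L^qL^Q}\le \mathcal C\,\big\||x|^\alpha\phi\big\|_{L^pL^P}\qquad(\phi\ge0). \tag{1}
$$
Here $\mathcal C\in(0,\infty]$ is the best constant. The best constant for radial $\phi$ is denoted $\mathcal C_{\rm rad}$, and does not depend on $P,Q$. Throughout,
$$
a=\frac nq-\beta,\qquad b=\frac n{p'}-\alpha,\qquad \delta=\frac1p-\frac1q,\qquad \eta=\Big(\frac1P-\frac1Q\Big)_+ .
$$

### 1.1 Previous results

**Range of validity.** The main theorem of D'Ancona and Lucà [DL] asserts $\mathcal C<\infty$ when
$$
1<p\le q<\infty,\quad P\le Q,\quad a,b>0,\quad \gamma=a+b<n,\quad \alpha+\beta\ge d(\eta-\delta).
$$
It allows $p=1$ or $q=\infty$ if the last inequality is strict. A Morrey-space version is in [WSS].

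The exact range is known in two special cases. One is the classical case $(P,Q)=(p,q)$ of [SW]; see [K] for a statement with all endpoints. The other is the radial case [R, DDD, NS]. For the related unweighted problem on products of Euclidean spaces, Chen and Sun [CS] found the exact range of Lebesgue exponents, completing work of Benedek–Panzone and Adams–Bagby.

**Constants and symmetry.** If $p=q$, $a,b>0$ and $\gamma=a+b<n$, then
$$
\mathcal C_{\rm rad}=\pi^{n/2}\,\frac{\Gamma(\frac{n-\gamma}2)\,\Gamma(\frac a2)\,\Gamma(\frac b2)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{n-a}2)\,\Gamma(\frac{n-b}2)}, \tag{2}
$$
and this equals $\mathcal C$ when $P=Q=p=q$ [H, B2]. In the classical case with $p<q$, rearrangement [L] and moving planes [JL] give radial symmetry when $\alpha,\beta\ge0$. See [DT] for explicit extremizers with $\gamma=n-2$.

Hoffmann-Ostenhof and Laptev [HL] proved the sharp Hardy inequality (5) below in two cases:

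- $s=1$ and $\kappa\ge1+\frac{(n-2)^2}{2(n-1)}$;
- $0<s\le1$, $s<n/2$ and $\kappa\ge n/(2s)$.

Weighted and $L^p$ variants are in [W].

### 1.2 New results

**Theorem 1 (exact range).** Let $p,q,P,Q\in[1,\infty]$ and $\alpha,\beta,\gamma\in\mathbb R$. Then $\mathcal C<\infty$ if and only if all of the following hold.

- **(i)** $p\le q$ and $\gamma=a+b$.
- **(ii)** Either $a,b>0$, or $(p,q)=(1,\infty)$ and $a,b\ge0$.
- **(iii)** $\alpha+\beta\ge d(\eta-\delta)$.
- **(iv)** If (iii) is an equality and $\gamma\ne0$, the condition in the middle column below holds.

| Radial exponents | Lebesgue case | Lorentz case |
|---|---|---|
| $1<p<q<\infty$ | no condition | no condition |
| $1<p=q<\infty$, or $(p,q)=(1,\infty)$ | $1<P<Q<\infty$ | $u\le v$ |
| $p=1,\ q<\infty$ | $1<P<Q$ and $P\le q$ | $u\le q$ |
| $p>1,\ q=\infty$ | $P<Q<\infty$ and $p\le Q$ | $p\le v$ |

If $1<P<Q<\infty$ and $u,v\in[1,\infty]$, the same characterization holds for the angular Lorentz norms $L^{P,u}$, $L^{Q,v}$ in place of $L^P$, $L^Q$, with the last column in (iv).

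This goes beyond [DL] in three ways besides proving necessity.

1. It gives new endpoint estimates. For example, (1) holds from $L^1L^2$ to $L^2L^\infty$ with $\gamma=n/2$ and $0<\beta=-\alpha<n/2$.
2. When $1<p<q<\infty$ and $1<P<Q<\infty$, the angular norms improve to $L^{P,\infty}\to L^{Q,1}$, even with equality in (iii).
3. It corrects the statement in the May 2011 arXiv version of [DL]. That statement fails when $p=q$, (iii) is an equality, and $P=1$ or $Q=\infty$. An example is $n=3$, $p=q=P=2$, $Q=\infty$, $(\alpha,\beta,\gamma)=(0,1,2)$. For $p=q$ the proof there deduces the case $P<Q$ from the case $P=Q$, but monotonicity goes the other way.

For the results on constants, define, for $|s|<n/2$ and integers $\ell\ge0$,
$$
m_\ell(s)=\frac{\Gamma\big(\frac{\ell+n/2-s}2\big)}{\Gamma\big(\frac{\ell+n/2+s}2\big)},\qquad r(s)=\frac{m_1(s)}{m_0(s)},\qquad \rho_*=\sqrt{\frac{P-1}{Q-1}} .
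$$

**Theorem 2 (sharp constant and exact symmetry threshold).** Let $p=q=2$, $\alpha,\beta<n/2$, $\alpha+\beta>0$, $\gamma=n-\alpha-\beta$, and $1<P\le2\le Q<\infty$. Assume either

- **(A)** $|\alpha-\beta|\le1$, or
- **(B)** $\alpha,\beta\ge0$ and $2\in\{P,Q\}$.

Then $\mathcal C$ equals the radial constant (2) if and only if
$$
r(\alpha)\,r(\beta)\le\rho_* . \tag{3}
$$
The bound in (A) is optimal: whenever $|\alpha-\beta|>1$, there is a pair $P=Q'$ satisfying (3) for which $\mathcal C=\infty$.

**Theorem 3 (all radial exponents).** Let $0<\gamma<n-1$ and $1<P\le2\le Q<\infty$. Then $\mathcal C=\mathcal C_{\rm rad}$ for every $(p,q,\alpha,\beta)$ satisfying (i) and (ii) if and only if
$$
\frac{\gamma}{2n-2-\gamma}\le\rho_* . \tag{4}
$$
Under (4) the constant is finite, and if $q<\infty$ every extremizer is radial.

Theorem 3 puts no sign condition on the weights. It therefore applies to the classical Stein–Weiss inequality beyond the reach of rearrangement. For example, take $n=3$, $\gamma=1$, $P=p=\frac43$, $Q=q=4$ and $\beta=\frac12-\alpha$. Then symmetry holds in the whole admissible interval $-\frac14<\alpha<\frac34$.

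**Corollary 4.** Let $0<s<n/2$ and $1<\kappa<\infty$. The inequality
$$
\int_{\mathbb R^n}\frac{\Phi(x/|x|)}{|x|^{2s}}|f|^2\,dx\le 4^{-s}m_0(s)^2\,\|\Phi\|_{L^\kappa(\mathbb S)}\,\|(-\Delta)^{s/2}f\|_2^2 \tag{5}
$$
holds for all $\Phi\ge0$ and $f\in\dot H^s(\mathbb R^n)$ if and only if
$$
\kappa\ge\kappa_s:=\frac{1+r(s)^2}{1-r(s)^2}.
$$
Moreover $\kappa_s<n/(2s)$.

The constant in (5) is Herbst's sharp constant for $\Phi=1$. At $s=1$, $\kappa_s$ is the exponent of [HL]. For $s<1$ the corollary strictly improves [HL], and orders $s>1$ are not covered there. For Kato's inequality in $\mathbb R^3$, where $s=\frac12$, the exponent drops from $3$ to the optimal value $\frac{\pi^2+4}{\pi^2-4}\approx2.36$.

**Credits and limits.** The reduction to a convolution in $\log|x|$ is that of [DDD, DL]. The middle column of the table agrees with the flat result of [CS]; our proof does not use that result. Lemma 5 is a form of Jawerth's embedding [J]. The spherical harmonic diagonalization is as in [Y, B2]. The idea of comparing eigenvalues with those of the sharp Sobolev inequality on the sphere is Beckner's [B1]; see also [DZ]. The main new ingredient is the comparison in Lemma 6.

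We do not determine $\mathcal C$ where symmetry is broken, or the threshold when $P,Q$ lie strictly on the same side of 2. We do not treat the frequency-localized variant in [DL].

## 2. Reduction to the cylinder

Dilating $\phi$ shows that $\gamma=a+b$ is necessary for (1), so we assume it. Put $F(t,\theta)=e^{(\alpha+n/p)t}\phi(e^t\theta)$. In polar coordinates,
$$
e^{at}T_\gamma\phi(e^t\theta)=|\mathbb S|\,\mathcal KF(t,\theta),\qquad \mathcal KF(t)=\int_{\mathbb R}K_{t-t'}F(t')\,dt',
$$
where $K_t$ is the integral operator on $\mathbb S$ with kernel
$$
K_t(\theta,\omega)=e^{(a-b)t/2}\,(2\cosh t-2\,\theta\cdot\omega)^{-\gamma/2}. \tag{6}
$$
Write $L^p(X)=L^p(\mathbb R,dt;X)$. Then
$$
\mathcal C=|\mathbb S|^{1-\delta}\,\|\mathcal K\|_{L^p(L^P)\to L^q(L^Q)}.
$$
Radial $\phi$ correspond to functions $F$ that do not depend on $\theta$.

## 3. Proof of Theorem 1

Let $X,Y$ be the angular spaces. In the Lebesgue case set $u=P$ and $v=Q$. We give the Lorentz spaces equivalent Banach norms. We use the standard duality between $L^q(Y)$ and $L^{q'}(Y')$, where $Y'=L^{Q',v'}$ is the associate space. All functions in this section are nonnegative.

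### 3.1 The part $|t|>1$

The kernel (6) is comparable to $e^{at}$ for $t\le-1$, and to $e^{-bt}$ for $t\ge1$.

Suppose $\mathcal K$ is bounded. For $F=1_{[0,N]}(t)$ we have $\mathcal KF\gtrsim1$ on $[2,N]$, so $p\le q$. For $F=1_{[0,1]}(t)$ we have $\mathcal KF\gtrsim e^{at}$ when $t\le-1$, and $\mathcal KF\gtrsim e^{-bt}$ when $t\ge2$. Hence $a,b\ge0$, and both are positive if $q<\infty$. The adjoint has the same form with $a,b$ exchanged, so both are also positive if $p>1$. Thus (i) and (ii) are necessary, and we assume them from now on.

If $\gamma=0$, then $a=b=0$, $(p,q)=(1,\infty)$, and the kernel equals 1. Both boundedness and (iii) hold in this case. So let $\gamma>0$.

We have $X\subset L^1(\mathbb S)$ and $L^\infty(\mathbb S)\subset Y$. By (ii) and Young's inequality, the part $|t|>1$ of the kernel gives a bounded operator.

### 3.2 The part $|t|\le1$

For $j\ge0$ define
$$
U_jf(t)=2^j\!\!\int_{|t-t'|\le2^{-j}}\!\!f(t')\,dt',\qquad V_jg(\theta)=2^{jd}\!\!\int_{|\theta-\omega|\le2^{1-j}}\!\!g(\omega)\,d\omega,\qquad W_j=2^{-jd\eta}V_j .
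$$
For $|t|\le1$,
$$
K_t(\theta,\omega)\approx(|t|+|\theta-\omega|)^{-\gamma}\approx\sum_{j\ge0}2^{j\gamma}\,1_{\{|t|\le2^{-j}\}}1_{\{|\theta-\omega|\le2^{1-j}\}}.
$$
So $\mathcal K$ is bounded from $L^p(X)$ to $L^q(Y)$ exactly when the following operator, which has a symmetric kernel, is bounded:
$$
S=\sum_{j\ge0}2^{-j\zeta}\,2^{-j\delta}U_jW_j,\qquad \zeta=n-\gamma-\delta-d\eta=\alpha+\beta-d(\eta-\delta).
$$

**Lemma 5.**

1. $\|W_j\|_{X\to Y}\approx1$, uniformly in $j$.
2. If $1<P<Q<\infty$, there are functionals $A_j,B_j\ge0$ such that
$$
\langle W_jg,h\rangle\lesssim A_j(g)B_j(h),\qquad \|(A_j(g))_j\|_{\ell^u}\lesssim\|g\|_X,\qquad \|(B_j(h))_j\|_{\ell^{v'}}\lesssim\|h\|_{Y'} .
$$
3. $\sum_jW_j$ is bounded from $X$ to $Y$ if and only if $1<P<Q<\infty$ and $u\le v$.
4. For $q<\infty$, the estimate $\sum_j\|W_jg\|_Y^q\lesssim\|g\|_X^q$ holds if and only if $1<P<Q$ and $u\le q$.

*Proof. Upper bounds.* For $1<P<R\le\infty$ put $A_j(g)=2^{-jd(1/P-1/R)}\|V_jg\|_R$. For every splitting $g=g_0+g_1$,
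$$
\|V_jg\|_R\lesssim2^{jd/R'}\|g_0\|_1+\|g_1\|_R .
$$
Let $\tau_j=2^{-jd/R'}$ and $\vartheta=R'/P'\in(0,1)$. Taking the infimum over splittings gives
$$
A_j(g)\lesssim\tau_j^{-\vartheta}\,\mathsf K(\tau_j,g;L^1,L^R),
$$
where $\mathsf K$ is Peetre's functional. Since $(L^1,L^R)_{\vartheta,u}=L^{P,u}$ [BL, Theorem 5.3.1], we get $\|(A_j(g))\|_{\ell^u}\lesssim\|g\|_X$.

If $1<P<Q<\infty$, fix $R\in(P,Q)$ and put $B_j(h)=2^{-jd(1/Q'-1/R')}\|V_jh\|_{R'}$. The same argument bounds $(B_j(h))$ in $\ell^{v'}$.

Two caps of radius $2^{1-j}$ whose centres are within $2^{1-j}$ of each other intersect in a set of measure $\gtrsim2^{-jd}$. Hence $V_jg\lesssim V_j^2g$, and
$$
\langle V_jg,h\rangle\lesssim\langle V_jg,V_jh\rangle\le\|V_jg\|_R\|V_jh\|_{R'}.
$$
This proves part 2. Hölder's inequality in $j$ then gives sufficiency in part 3.

Part 2 also gives $\|W_jg\|_Y\lesssim A_j(g)$. If $1<P<Q=\infty$, this holds by definition with $R=\infty$. Sufficiency in part 4 follows, as does the upper bound in part 1 for Lorentz spaces. For Lebesgue spaces that bound follows by Hölder's inequality from $\|V_j\|_{P\to P}\lesssim1$ and $\|V_j\|_{P\to\infty}\lesssim2^{jd/P}$.

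*Lower bounds.* If $P\ge Q$, then $W_j1\approx1$. This gives the lower bound in part 1 and shows that the estimates in parts 3 and 4 fail.

Let $P<Q$. Fix $e\in\mathbb S$ and set $D_j=\{|\theta-e|\le2^{-j}\}$. Then $V_jg\ge2^{jd}\big(\int_{D_j}g\big)1_{D_j}$. Since $D_j$ has measure $\approx2^{-jd}$, we have for $R<\infty$ and $N\ge1$
$$
\Big\|\sum_{j=0}^N2^{jd/R}1_{D_j}\Big\|_{L^{R,w}}\approx N^{1/w}.
$$
Choose the test function as follows.

- If $P=1$, take $g=2^{Nd}1_{D_N}$, so that $\|g\|_X\approx1$.
- If $P>1$, take $g=\sum_{j\le N}2^{jd/P}1_{D_j}$, so that $\|g\|_X\approx N^{1/u}$.

In both cases $W_jg\gtrsim2^{jd/Q}1_{D_j}$ for $j\le N$. Therefore
$$
\sum_j\|W_jg\|_Y^q\gtrsim N,\qquad \Big\|\sum_jW_jg\Big\|_Y\gtrsim\begin{cases}N^{1/v},&Q<\infty,\\ N,&Q=\infty.\end{cases}
$$
Recall that $(u,v)=(P,Q)$ whenever $P=1$ or $Q=\infty$. Letting $N\to\infty$ proves necessity in parts 3 and 4. Testing on $1_{D_j}$ gives the lower bound in part 1. ∎

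### 3.3 Conclusion

The norm of $2^{-j\delta}U_jW_j$ from $L^p(X)$ to $L^q(Y)$ is $\approx1$. The upper bound follows from Lemma 5(1) and the inequalities of Minkowski and Young. The lower bound follows by testing on $1_{\{|t|\le2^{-j}\}}g(\theta)$.

Hence $S$ is bounded if $\zeta>0$, and by positivity it is unbounded if $\zeta<0$. It remains to treat $\zeta=0$.

**Case $1<p<q<\infty$.** Here $0<\delta<1$, so
$$
\|SF(t)\|_Y\lesssim\int|t-t'|^{\delta-1}\|F(t')\|_X\,dt'.
$$
The one-dimensional Hardy–Littlewood–Sobolev inequality shows that $S$ is bounded.

**Case $1<p=q<\infty$.** For $F=1_{[-2,2]}(t)g(\theta)$ we have $SF=2\sum_jW_jg$ on $[-1,1]$. So the conditions of Lemma 5(3) are necessary.

Conversely, assume them. By Lemma 5(2) and $u\le v$,
$$
\langle SF,H\rangle\lesssim\int\sum_jU_j[A_j(F)](t)\,B_j(H(t))\,dt\lesssim\big\|(U_j[A_j(F)])_j\big\|_{L^p(\ell^u)}\|H\|_{L^{p'}(Y')} .
$$
The map $(f_j)\mapsto(U_jf_j)$ is bounded on $L^p(\ell^u)$. For $1<u\le\infty$ this follows from the Fefferman–Stein maximal inequality [FS]. For $u=1$ it follows by duality from $u=\infty$. So the first factor is $\lesssim\|F\|_{L^p(X)}$.

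**Case $p=1$.** Now $2^{j(1-\delta)}=2^{j/q}$. The function $F=2^N1_{\{|t|\le2^{-N-1}\}}g$ has norm $\|g\|_X$, and
$$
SF\ge\sum_{j\le N}2^{j/q}\,1_{\{|t|\le2^{-j-1}\}}W_jg .
$$
Let $N\to\infty$. If $S$ is bounded, we obtain the estimate of Lemma 5(3) when $q=\infty$. When $q<\infty$ we obtain that of Lemma 5(4), by integrating over the sets $2^{-j-2}<|t|\le2^{-j-1}$.

Conversely, for $q=\infty$ we have $SF(t)\le\int\sum_jW_jF(t')\,dt'$, so Lemma 5(3) suffices. For $q<\infty$ and $c_j\ge0$,
$$
\Big\|\sum_j2^{j/q}c_j1_{\{|t|\le2^{-j}\}}\Big\|_q^q=\sum_{k\ge0}\Big(\sum_{j\le k}2^{-(k-j)/q}c_j\Big)^q\lesssim\sum_jc_j^q .
$$
Minkowski's inequality then gives
$$
\|SF\|_{L^q(Y)}\lesssim\int\Big(\sum_j\|W_jF(t')\|_Y^q\Big)^{1/q}dt',
$$
so Lemma 5(4) suffices.

**Case $p>1$, $q=\infty$.** Duality replaces $(p,q,P,Q,u,v)$ by $(q',p',Q',P',v',u')$ and reduces this to the previous case.

These cases give exactly the rows of the table. ∎

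## 4. Spherical harmonics

From now on $1<P\le2\le Q<\infty$. Let $g_\ell$ be the component of $g$ in the spherical harmonics of degree $\ell$. Put $x_i=i+d/2$, and for $0<\rho\le1$ define
$$
h_\ell(\rho)=\prod_{i=0}^{\ell-1}\frac{x_i-\mu}{x_i+\mu},\qquad \mu=\frac d2\cdot\frac{1-\rho}{1+\rho}. \tag{7}
$$
Then $h_0=1$, $h_1(\rho)=\rho$, $h_\ell(1)=1$, and $h_\ell$ is nondecreasing in $\rho$.

We use Lieb's sharp Hardy–Littlewood–Sobolev inequality [L] in Beckner's spectral form [B1], together with its dual:
$$
\sum_\ell h_\ell(P-1)\|g_\ell\|_2^2\le\|g\|_P^2,\qquad \|g\|_Q^2\le\sum_\ell\frac{\|g_\ell\|_2^2}{h_\ell\big(\frac1{Q-1}\big)} . \tag{8}
$$

Write $\rho=e^{-2\tau}$ and $c_i=x_0/x_i\le1$. Then
$$
-\log h_\ell=2\sum_{i<\ell}\operatorname{artanh}(c_i\tanh\tau).
$$
Each summand vanishes at $\tau=0$ and has the nonincreasing derivative $c_i/(1+(1-c_i^2)\sinh^2\tau)$. So $-\log h_\ell$ is concave and subadditive in $\tau$. This means
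$$
h_\ell(\sqrt{\rho\rho'})^2\le h_\ell(\rho)h_\ell(\rho')\le h_\ell(\rho\rho'). \tag{9}
$$
In particular,
$$
M_\ell:=\Big(h_\ell(P-1)\,h_\ell\big(\tfrac1{Q-1}\big)\Big)^{1/2}\ge h_\ell(\rho_*). \tag{10}
$$

By the Funk–Hecke theorem, $K_t$ acts on degree $\ell$ as multiplication by a number $k_\ell(t)$. The kernel $e^{y\theta\cdot\omega}$ has eigenvalues $\Gamma(\nu+1)(2/y)^\nu I_{\nu+\ell}(y)$, where $\nu=n/2-1$ and $I$ denotes the modified Bessel function. Insert $z^{-\gamma/2}=\Gamma(\gamma/2)^{-1}\int_0^\infty y^{\gamma/2-1}e^{-yz}dy$ in (6). This gives
$$
k_\ell(t)=c_{n,\gamma}\,e^{(a-b)t/2}\int_0^\infty y^{\gamma/2-\nu-1}e^{-y\cosh t}I_{\nu+\ell}(y)\,dy>0 . \tag{11}
$$
On functions independent of $\theta$, the operator $\mathcal K$ is convolution with $k_0$.

Finally, $\|1+\varepsilon\theta_1\|_R=1+\frac{R-1}{2n}\varepsilon^2+O(\varepsilon^3)$. Hence
$$
\lambda>\rho_*\quad\Longrightarrow\quad\|1+\varepsilon\lambda\theta_1\|_Q>\|1+\varepsilon\theta_1\|_P\quad\text{for small }\varepsilon>0. \tag{12}
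$$

## 5. Proofs of Theorem 2 and Corollary 4

### 5.1 The eigenvalues

The hypotheses imply $|\alpha|,|\beta|<n/2$. Also $k_0\in L^1(\mathbb R)$, because $a,b>0$ and $\gamma<n$. We claim that
$$
|\mathbb S|\int_{\mathbb R}k_\ell\,dt=\pi^{n/2}\frac{\Gamma(\frac{n-\gamma}2)}{\Gamma(\frac\gamma2)}\,m_\ell(\alpha)\,m_\ell(\beta). \tag{13}
$$
Let $Y_\ell$ be a spherical harmonic of degree $\ell$, evaluated at $x/|x|$. By Section 2, the left side of (13) is the number $\Lambda$ in
$$
T_\gamma\big(|x|^{-n/2-\alpha}Y_\ell\big)=\Lambda\,|x|^{-n/2+\beta}Y_\ell .
$$
Bochner's formula [SW2, Chapter IV, Theorem 4.1] states that
$$
\mathcal F\big(|x|^{-n/2-s}Y_\ell\big)=i^{-\ell}\pi^s m_\ell(s)\,|\xi|^{-n/2+s}Y_\ell\qquad(|s|<n/2).
$$
The Fourier multiplier of $T_\gamma$ is $\pi^{\gamma-n/2}\Gamma(\frac{n-\gamma}2)\Gamma(\frac\gamma2)^{-1}|\xi|^{-\alpha-\beta}$. Applying Bochner's formula with $s=\alpha$ and with $s=-\beta$ gives (13). The use of the multiplier is justified by Fubini's theorem, after pairing with Schwartz functions whose Fourier transforms vanish near 0.

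Since $k_\ell>0$, it follows that
$$
\lambda_\ell:=\frac{m_\ell(\alpha)m_\ell(\beta)}{m_0(\alpha)m_0(\beta)}=\frac{\|k_\ell\|_1}{\|k_0\|_1},\qquad \lambda_1=r(\alpha)r(\beta).
$$
Also $\mathcal C_{\rm rad}=|\mathbb S|\,\|k_0\|_1$, in agreement with (2).

### 5.2 The first eigenvalue controls all the others

**Lemma 6.** Let $|\alpha|,|\beta|<n/2$, $\alpha+\beta\ge0$ and $|\alpha-\beta|\le1$. Define $\lambda_\ell$ by the quotient of the $m_\ell$ above. Then $\lambda_1\le1$, and $\lambda_\ell\le h_\ell(\lambda_1)$ for all $\ell$.

*Proof.* The digamma function satisfies
$$
\tfrac12\big[\psi(\tfrac{z+1}2)-\psi(\tfrac z2)\big]=\int_0^\infty\frac{e^{-zt}}{1+e^{-t}}\,dt\qquad(z>0).
$$
Differentiate $\log(m_\ell(s)/m_{\ell+1}(s))$ in $s$, use this identity, and integrate from $s=0$. The result is
$$
\log\frac{m_\ell(s)}{m_{\ell+1}(s)}=\int_0^\infty e^{-x_\ell t}\,\frac{\sinh st}{t\cosh(t/2)}\,dt . \tag{14}
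$$
By symmetry assume $\beta\ge\alpha$, so that $\beta\ge|\alpha|$. Then (14) gives $\lambda_1\le1$. Let $\mu\in[0,x_0)$ correspond to $\rho=\lambda_1$ in (7).

We have $\log\frac{x+\mu}{x-\mu}=\int_0^\infty e^{-xt}\,\frac{2\sinh\mu t}{t}\,dt$ for $x>\mu$. Therefore
$$
\Delta_\ell:=\log\frac{\lambda_\ell}{\lambda_{\ell+1}}-\log\frac{x_\ell+\mu}{x_\ell-\mu}=\int_0^\infty e^{-x_\ell t}\frac{E(t)}{\cosh(t/2)}\,dt,
$$
where
$$
\begin{aligned}
tE(t)&=2\sinh\tfrac{(\alpha+\beta)t}2\,\cosh\tfrac{(\beta-\alpha)t}2-2\sinh(\mu t)\cosh\tfrac t2\\
&=\sinh\beta t+\sinh\alpha t-\sinh\big((\mu+\tfrac12)t\big)-\sinh\big((\mu-\tfrac12)t\big).
\end{aligned} \tag{15}
$$
By the choice of $\mu$, $\Delta_0=0$. It suffices to prove $\Delta_\ell\ge0$ for all $\ell$.

If $\mu>\frac{\alpha+\beta}2$, the first line of (15) would make $E$ negative everywhere, contradicting $\Delta_0=0$. So $\mu\le\frac{\alpha+\beta}2$. Since $\beta-\alpha\le1$, this gives
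$$
\mu-\tfrac12\le\alpha. \tag{16}
$$

For $z\in\mathbb R$ and $y>0$ put $e_z(y)=\operatorname{sgn}(z)1_{\{y<|z|\}}$. This is odd and nondecreasing in $z$, and $\frac{\sinh zt}t=\int_0^\infty e_z(y)\cosh(yt)\,dy$. Hence
$$
E(t)=\int_0^\infty w(y)\cosh(yt)\,dy,\qquad w=(e_\beta-e_{\mu+1/2})+(e_\alpha-e_{\mu-1/2}).
$$
The sign of $w$ is as follows.

- For $y<\beta$ we have $e_\beta(y)=1$, so $w(y)\ge0$ by (16).
- For $y>\beta$ we have $e_\beta(y)=e_\alpha(y)=0$, so $w(y)=e_{1/2-\mu}(y)-e_{1/2+\mu}(y)\le0$.

The ratio $\cosh(yt)/\cosh(\beta t)$ decreases in $t$ when $y<\beta$ and increases when $y>\beta$. So $E(t)/\cosh(\beta t)$ is nonincreasing. As $\Delta_0=0$, there is $t_0>0$ with $E\ge0$ on $(0,t_0)$ and $E\le0$ on $(t_0,\infty)$. Therefore
$$
\Delta_\ell=\Delta_\ell-e^{-\ell t_0}\Delta_0=\int_0^\infty\big(e^{-\ell t}-e^{-\ell t_0}\big)\,e^{-x_0t}\frac{E(t)}{\cosh(t/2)}\,dt\ge0. \qquad∎
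$$

### 5.3 Proof of Theorem 2

**Sufficiency.** Suppose $\lambda_1\le\rho_*$. We first show that $\lambda_\ell\le M_\ell$ for all $\ell$.

Under (A), Lemma 6 and (10) give $\lambda_\ell\le h_\ell(\lambda_1)\le h_\ell(\rho_*)\le M_\ell$.

Under (B), we have $M_\ell^2=h_\ell(\rho_*^2)$. Apply Lemma 6 to the pairs $(\alpha,\alpha)$ and $(\beta,\beta)$, and then use (9):
$$
\lambda_\ell^2\le h_\ell\big(r(\alpha)^2\big)\,h_\ell\big(r(\beta)^2\big)\le h_\ell(\lambda_1^2)\le M_\ell^2 .
$$

By monotone convergence it is enough to consider bounded $F$ with compact support. Then $(\mathcal KF)_\ell=k_\ell*F_\ell$. By (8) and Young's inequality,
$$
\begin{aligned}
\|\mathcal KF\|_{L^2(L^Q)}^2&\le\sum_\ell\frac{\|k_\ell\|_1^2\,\|F_\ell\|_{L^2(L^2)}^2}{h_\ell(\frac1{Q-1})}\\
&\le\|k_0\|_1^2\sum_\ell h_\ell(P-1)\|F_\ell\|_{L^2(L^2)}^2\le\|k_0\|_1^2\,\|F\|_{L^2(L^P)}^2 .
\end{aligned}
$$
Thus $\mathcal C=\mathcal C_{\rm rad}$.

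**Necessity.** Let $g=1+\varepsilon\theta_1$ with $0<\varepsilon<1$, and let $F=1_{[0,N]}(t)g(\theta)$. By positivity,
$$
\mathcal KF(t)\ge\int_{-T}^TK_{t'}g\,dt'\qquad(T\le t\le N-T). \tag{17}
$$
As $T\to\infty$, the right side increases to $\|k_0\|_1(1+\varepsilon\lambda_1\theta_1)$. Letting $N\to\infty$ and then $T\to\infty$, we get
$$
\mathcal C\ge\mathcal C_{\rm rad}\,\frac{\|1+\varepsilon\lambda_1\theta_1\|_Q}{\|1+\varepsilon\theta_1\|_P}.
$$
By (12), $\mathcal C>\mathcal C_{\rm rad}$ if $\lambda_1>\rho_*$.

**Optimality of (A).** Let $|\alpha-\beta|>1$. By (14), $\lambda_1<1$. Define $\mu$ and $E$ as in Lemma 6, so that $\Delta_0=0$. If $\mu\le\frac{\alpha+\beta}2$, the first line of (15) would make $E$ positive everywhere. Hence $2\mu>\alpha+\beta$.

Take $P=1+\lambda_1$ and $Q=P'$. Then $\rho_*=\lambda_1$, so (3) holds. But $d\eta=2\mu>\alpha+\beta$, so (iii) fails and $\mathcal C=\infty$ by Theorem 1. ∎

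### 5.4 Proof of Corollary 4

Write $f=c_sT_{n-s}\phi$, where $\phi=(-\Delta)^{s/2}f$ and $c_s=2^{-s}\pi^{-n/2}\Gamma(\frac{n-s}2)/\Gamma(\frac s2)$. Then $|f|\le c_sT_{n-s}|\phi|$.

Apply Theorem 2(B) with $\alpha=0$, $\beta=s$, $P=2$ and $Q=2\kappa'$. By (2), $c_s\mathcal C_{\rm rad}=2^{-s}m_0(s)$. Condition (3) becomes $r(s)^2\le\frac{\kappa-1}{\kappa+1}$, which is $\kappa\ge\kappa_s$. Under this condition, Hölder's inequality on each sphere gives (5).

Conversely, assume (5) and use the test functions of (17). The lower bound there does not depend on $t$, so in the limit
$$
\int_{\mathbb S}\Phi\,\big(1+\varepsilon r(s)\theta_1\big)^2\,d\theta\le\|\Phi\|_\kappa\,\|1+\varepsilon\theta_1\|_2^2 .
$$
Taking the supremum over $\Phi$ and using (12) gives (3).

Finally, $1/\cosh(t/2)>e^{-t/2}$ for $t>0$. So (14) gives
$$
-2\log r(s)>\int_0^\infty e^{-nt/2}\,\frac{2\sinh st}{t}\,dt=\log\frac{n+2s}{n-2s}.
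$$
This is equivalent to $\kappa_s<n/(2s)$. ∎

## 6. Proof of Theorem 3

Put $\rho_\gamma=\gamma/(2d-\gamma)$. Since $\gamma<d$, the kernel $K_0=|\theta-\omega|^{-\gamma}$ is integrable on $\mathbb S$. Its eigenvalues are classical [B1, FL]:
$$
\frac{k_\ell(0)}{k_0(0)}=\prod_{i<\ell}\frac{i+\gamma/2}{i+d-\gamma/2}=h_\ell(\rho_\gamma).
$$

For $\ell\ge1$ the ratio $I_{\nu+\ell}/I_\nu$ is strictly increasing. Indeed, $y(I_{\nu+\ell}'I_\nu-I_\nu'I_{\nu+\ell})$ vanishes at $y=0$, and by Bessel's equation its derivative is $\ell(\ell+2\nu)I_{\nu+\ell}I_\nu/y>0$.

For $t\ne0$ the function $e^{-y(\cosh t-1)}$ is strictly decreasing in $y$. Apply Chebyshev's integral inequality in (11), with respect to the finite measure $y^{\gamma/2-\nu-1}e^{-y}I_\nu(y)\,dy$. This gives
$$
0<\frac{k_\ell(t)}{k_0(t)}<h_\ell(\rho_\gamma)\qquad(t\ne0,\ \ell\ge1). \tag{18}
$$

**Sufficiency.** Assume (4), that is, $\rho_\gamma\le\rho_*$. By (10) and (18), $k_\ell(t)<M_\ell k_0(t)$ for $t\ne0$ and $\ell\ge1$. Then (8) gives
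$$
\|K_tg\|_Q\le k_0(t)\|g\|_P\qquad(t\ne0), \tag{19}
$$
with strict inequality unless $g$ is constant. Put $f(t)=\|F(t)\|_P$. By Minkowski's inequality,
$$
\|\mathcal KF(t)\|_Q\le\int\|K_{t-t'}F(t')\|_Q\,dt'\le(k_0*f)(t). \tag{20}
$$
The right side is $\mathcal K$ applied to a radial function with the same norm as $F$. Hence $\mathcal C=\mathcal C_{\rm rad}$. This constant is finite by Theorem 1 with $P=Q$, because $n-\gamma>1\ge\delta$.

If $q<\infty$ and $F$ is an extremizer, then (20) is an equality between finite numbers for almost every $t$. Fix such a $t$. The equality case of (19) shows that $F(t')$ is constant on $\mathbb S$ for almost every $t'$. So $\phi$ is radial.

**Necessity.** Suppose $\rho_\gamma>\rho_*$. Take $(p,q)=(1,\infty)$ and $a=b=\gamma/2$. By (11), $k_0$ and $k_1$ are continuous and $k_0$ is largest at $t=0$. So the norm of $\mathcal K$ on radial functions is $k_0(0)$.

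Let $F=N1_{[0,1/N]}(t)(1+\varepsilon\theta_1)$. Then $\mathcal KF$ is continuous, and
$$
\mathcal KF(0)\to k_0(0)\,(1+\varepsilon\rho_\gamma\theta_1)\qquad(N\to\infty).
$$
By (12), $\mathcal C>\mathcal C_{\rm rad}$. ∎

Symmetry also breaks for all $1<p<q<\infty$ close enough to $(1,\infty)$, with the same $a,b$. The quotient for a fixed $F$ as above is continuous in $(1/p,1/q)$. By Young's inequality, the radial norm is at most $\|k_0\|_{1/(1-\delta)}$, which tends to $k_0(0)$ as $\delta\to1$.
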